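# Formality of the necklace Lie algebra and pre-Calabi-Yau structures on smooth varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a formality theorem for pre-Calabi-Yau structures. For a smooth variety $X$ and any integer $d$, the necklace Lie algebra that governs $d$-pre-Calabi-Yau structures on $\operatorname{Perf}(X)$ is $L_\infty$-quasi-isomorphic to an explicit Lie algebra of divergence-free polyvector fields on the total space of the canonical bundle. The weight zero part of this statement is Kontsevich's formality theorem. We deduce a classification of pre-Calabi-Yau structures on smooth varieties and a quantization theorem for Poisson varieties with an anticanonical section. We also show that the noncommutative deformations of a projective variety with a smooth anticanonical divisor are unobstructed.

## 1 Introduction

Pre-Calabi-Yau structures, developed by M. Kontsevich, A. Takeda and Y. Vlassopoulos in [KTV1], are the Poisson structures of derived noncommutative geometry. They contain the double Poisson brackets of [VdB] (see [IKV], [Yeu]), and the nondegenerate ones are the smooth Calabi-Yau structures (see [Yeu], [Pri], [KTV2]). Their morphisms were defined in [KTV1] and [LV], and M. Boucrot related them in [Bou] to morphisms of cyclic $A_\infty$-categories.

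A $d$-pre-Calabi-Yau structure on a dg category $\mathcal A$ is a Maurer-Cartan element of the necklace Lie algebra $\mathfrak g_d(\mathcal A)$. This Lie algebra is graded by a weight, and its weight zero part is the Hochschild complex. To classify pre-Calabi-Yau structures, their equivalences and their deformations, one needs its homotopy type.

N. Iyudu and M. Kontsevich determined this homotopy type for free algebras and path algebras in [IK]. For smooth varieties, the weight zero part is given by Kontsevich's formality theorem [Kon2]. Beyond this, a pre-Calabi-Yau structure is attached in [KTV1] to each anticanonical section, and the deformation complex of an affine Calabi-Yau variety is computed in [TV]. More recently, A. Sharapov, E. Skvortsov and R. Van Dongen met a pre-Calabi-Yau structure extending the Moyal product in higher spin gravity, and suggested in [SSV] that a larger formality theorem lies behind it. To our knowledge, no such theorem was available even for a polynomial ring in several variables.

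We prove one for all smooth varieties and all $d$. Let $X$ be a smooth variety of dimension $n$ over a field $\Bbbk\supseteq\mathbb R$, with canonical bundle $K$. Set
$$\mathcal T_d=\prod_{\substack{j\ge 0\\ j(d-n)\text{ even}}}\big(\Lambda^\bullet T_X\otimes K^{-j}\big)\big[1+j(d-n-2)\big],$$
where $\Lambda^pT_X$ has degree $p$ and the $j$-th factor has weight $j$. Given étale coordinates $y^1,\dots,y^n$, let $x$ be the generator of $K^{-1}$ dual to $dy^1\wedge\dots\wedge dy^n$, and let $\Delta$ be the divergence operator of this volume form. For a $p$-vector field $P$ and a polyvector field $Q$, put
$$[Px^i,Qx^j]=\Big([P,Q]+(-1)^p\frac{j}{i+1}\,\Delta P\wedge Q+\frac{i}{j+1}\,P\wedge\Delta Q\Big)x^{i+j},\tag{1.1}$$
where $[P,Q]$ is the Schouten bracket. This formula does not depend on the coordinates and makes $\mathcal T_d$ a sheaf of graded Lie algebras (Lemma 5.1).

**Theorem 1.** *Let $\mathcal A$ be a dg category Morita equivalent to $\operatorname{Perf}(X)$. For every $d\in\mathbb Z$ there is a weight-preserving $L_\infty$-quasi-isomorphism*
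$$R\Gamma(X,\mathcal T_d)\longrightarrow\mathfrak g_d(\mathcal A).$$
*In particular, $\mathfrak g_d(\mathcal O(X))$ is formal if $X$ is affine.*

Thus pre-Calabi-Yau structures on $\mathcal A$ are classified by a Maurer-Cartan equation in commutative geometry. We make this explicit as follows.

**Theorem 2.** *The space of $d$-pre-Calabi-Yau structures on $\mathcal A$ is*

1. *contractible if $d<n$;*
2. *equivalent to the discrete set $H^0(X,K^{-1})$ if $d=n$;*
3. *equivalent to the discrete set $H^0(X,K^{-2})$ if $d=n+1$.*

*If $X$ is affine and $d$ is arbitrary, its connected components correspond to the gauge classes of solutions of $[\gamma,\gamma]=0$ of the form*
$$\gamma=\sum_{j\ge1,\ j(d-n)\text{ even}}\gamma_j,\qquad \gamma_j\in\Gamma\big(X,\Lambda^{2+j(d-n-2)}T_X\otimes K^{-j}\big).$$

Theorem 1 also shows that a Poisson structure and a compatible anticanonical section can be quantized together (Corollary 6.1). Our last result is a noncommutative Bogomolov-Tian-Todorov theorem for log Calabi-Yau pairs, whose commutative version is in [KKP].

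**Theorem 3.** *Assume that $X$ is projective and that $0\neq s\in H^0(X,K^{-1})$ has a smooth zero divisor $Z$. Let $\mathfrak g_n(\mathcal A)^s$ be the necklace Lie algebra twisted by the pre-Calabi-Yau structure corresponding to $s$. Then $\mathfrak g_n(\mathcal A)^s$ is $L_\infty$-quasi-isomorphic to an abelian Lie algebra, and*
$$H^i\big(\mathfrak g_n(\mathcal A)^s\big)\cong\bigoplus_{p\le n}F^pH^{\,i+1+2p-n}_{\rm dR}(X\setminus Z),$$
*where $F$ is the Hodge filtration. Hence the deformations of this pre-Calabi-Yau category are unobstructed.*

The main obstacle to Theorem 1 is that cochains with several outputs are not local on $X$. We remove it by letting the necklace Lie algebra act on B. Keller's Calabi-Yau completion [Kel], which here is the total space of $K$. We show that this action identifies it with the homotopy stabilizer of a class in cyclic homology. Such stabilizers were introduced, for negative cyclic homology, in [TV]. We then compute the stabilizer using the local theorems of [Kon2], [Sho] and [Wil], globalized by the methods of [Dol], [Yek] and [DRu]. This settles the case $d=n+2$, and a parity argument gives all other $d$. We do not compare our morphism with the explicit integrals of [SSV].

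The article is organized as follows. Section 2 fixes conventions, and Section 3 collects what we need on Hochschild complexes. Section 4 relates the necklace Lie algebra to the Calabi-Yau completion. Section 5 contains the proof of Theorem 1, and Section 6 the proofs of Theorems 2 and 3.

## 2 Notations and conventions

The inclusion $\mathbb R\subseteq\Bbbk$ is needed only for Theorem 3.3. Complexes are cohomologically graded, with $V[1]^i=V^{i+1}$, and unspecified signs follow the Koszul rule. A variety is a connected separated scheme of finite type over $\Bbbk$.

Dg algebras are unital. A dg algebra is **semi-free** if it is freely generated by a well-ordered set and the differential of each generator involves only smaller ones. We write $A^!=R\!\operatorname{Hom}_{A^e}(A,A^e)$. If $A$ is **smooth**, that is, perfect as a bimodule, then for every bimodule $N$ we have
$$A\otimes^L_{A^e}N\simeq R\!\operatorname{Hom}_{A^e}(A^!,N).\tag{2.1}$$

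A **weight** is a second grading, written as a subscript, which creates no signs. All constructions are performed weight by weight. Maurer-Cartan elements are taken in the product of the weight components.

An **equivalence** of weight-graded $L_\infty$-algebras is a zigzag of weight-preserving $L_\infty$-quasi-isomorphisms. It can be replaced by a single such morphism, in either direction. It induces a homotopy equivalence between the Maurer-Cartan spaces of the positive weight parts [DRo], and it remains a quasi-isomorphism after twisting by a Maurer-Cartan element of positive weight.

## 3 Hochschild complexes

In this section we define stabilizers and recall the local formality theorems. We fix an integer $n$.

### 3.1 Stabilizers

Let $B=\bigoplus_{k\ge0}B_k$ be a weight-graded dg algebra. We denote by $C^\bullet$ and $C_\bullet$ the normalized Hochschild cochains and chains. The complex $C^\bullet(B)_j$ consists of the cochains raising the weight by $j$. The cyclic complex is
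$$CC(B)=\big(C_\bullet(B)\otimes\Bbbk[u^{\pm1}]/u\Bbbk[u],\ b+u\mathsf B\big),\qquad |u|=2.$$
It is a dg module over the dg Lie algebra $C^\bullet(B)[1]$. A cochain acts on $b_0\otimes\dots\otimes b_m$ by being applied, in all possible ways, to cyclically consecutive entries. The result is put in position $0$ when $b_0$ is among these entries. For $k\geq1$ we write
$$\operatorname{inc}_k:C_\bullet(B_0,B_k)\longrightarrow CC(B)_k$$
for the inclusion into the coefficient of $u^0$.

**Definition 3.1.** A **pair** $(L,M)$ consists of an $L_\infty$-algebra $L$ in weights $\ge0$ and an $L_\infty$-module $M$ in weights $\ge1$. Let $c\in M_1$ be a cocycle of degree $-n$. The **stabilizer** $\mathfrak s(L,M,c)$ is the semidirect product $L\ltimes M[-n-1]$, twisted by the Maurer-Cartan element $c$, with the weights of $M$ lowered by one. We write $\mathfrak s(B,c)$ for the stabilizer of $c$ in the pair $(C^\bullet(B)_{\geq0}[1],CC(B)_{\ge1})$.

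As a complex, $\mathfrak s(L,M,c)_j$ is the homotopy fibre of the **orbit map** $L_j\to M_{j+1}[-n]$, $\varphi\mapsto\pm\varphi\cdot c$.

A morphism of pairs is an $L_\infty$-morphism together with a morphism of $L_\infty$-modules over it. It induces an $L_\infty$-morphism of stabilizers; all sums are finite because the operations are at most linear in $M$. If both components are quasi-isomorphisms, so is the induced morphism. Cohomologous cocycles are gauge equivalent, so they have isomorphic stabilizers.

**Lemma 3.2.** *A quasi-isomorphism $f:B\to B'$ of weight-graded dg algebras induces an equivalence between $\mathfrak s(B,c)$ and $\mathfrak s(B',f(c))$.*

*Proof.* Assume first that $f$ is surjective. Let
$$L=C^\bullet(B)[1]\times_{C^\bullet(B,B')[1]}C^\bullet(B')[1].$$
This is the dg Lie algebra of couples of cochains intertwined by $f$. Both maps to $C^\bullet(B,B')$ are quasi-isomorphisms and the first is surjective, so both projections from $L$ are quasi-isomorphisms. The quasi-isomorphism $CC(B)\to CC(B')$ is $L$-linear, which proves the claim.

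In general, the mapping path algebra $B\times_{B'}B'[\tau,d\tau]$ maps to both $B$ and $B'$ by surjective quasi-isomorphisms. ∎

### 3.2 Local formality

Let $S$ be a graded commutative algebra and $R=S[[y^1,\dots,y^n]][x]$, where $x$ has weight $1$. We consider the following objects, all taken relative to $S$:

- the polyvector fields $T(R)$ and the normalized polydifferential cochains $D(R)$, both shifted so as to be dg Lie algebras;
- the normalized Hochschild chains $C^S_\bullet(R)$;
- the differential forms $\Omega(R)$, with $p$-forms in degree $-p$ and zero differential, on which $T(R)$ acts by $L_\gamma=[d,\iota_\gamma]$.

**Theorem 3.3** (Kontsevich, Shoikhet, Willwacher). *There are an $S$-multilinear $L_\infty$-morphism $\mathcal U:T(R)\to D(R)$ and an $S$-multilinear morphism $\mathcal S:\mathcal U^*C^S_\bullet(R)\to\Omega(R)$ of $L_\infty$-modules over $T(R)$ with the following properties.*

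- **(F1)** *$\mathcal U_1$ and $\mathcal S_0$ are the Hochschild-Kostant-Rosenberg (HKR) maps.*
- **(F2)** *All components are $GL_{n+1}$-equivariant. In particular they preserve weights.*
- **(F3)** *For $r\ge2$, $\mathcal U_r$ vanishes if all its arguments are vector fields. The maps $\mathcal U_r$ for $r\geq2$ and $\mathcal S_r$ for $r\ge1$ vanish if one argument is a linear vector field.*
- **(F4)** *$\mathcal S$ intertwines $\mathsf B$ with the de Rham differential $d$.*

The morphisms are constructed in [Kon2] and [Sho]. For (F1)–(F3) see also [Dol, Section 3] and [CRV]. Property (F4) is [Wil, Theorem 3]. These references work on $\mathbb R^{n+1}$. Their statements are identities between polydifferential expressions with constant real coefficients, so they hold for $R$.

## 4 Pre-Calabi-Yau categories

In this section we recall the necklace Lie algebra and identify it, under a hypothesis satisfied by varieties, with a stabilizer.

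### 4.1 The necklace graded Lie algebra

Let $\mathcal A$ be a small dg category and $k\geq1$. An element of $C_{(k)}(\mathcal A)$ is a family of multilinear maps drawn as discs with $k$ outputs in $\mathcal A$. The outputs cut the boundary into $k$ **sectors**, and each sector carries any number of composable inputs in $\mathcal A[1]$, possibly none. The differential is the sum of the Hochschild differentials of the sectors. Thus $C_{(k)}(\mathcal A)$ computes the Hochschild cohomology of $\mathcal A^{\otimes k}$ with coefficients in the diagonal bimodule twisted by a cyclic permutation.

**Definition 4.1** ([KTV1]). Let $\ell=\Bbbk[d-2]$. The **necklace Lie algebra** $\mathfrak g_d(\mathcal A)$ has weight components
$$\mathfrak g_d(\mathcal A)_j=\Big(C_{(j+1)}(\mathcal A)\otimes\operatorname{Hom}\big(\ell,\ell^{\otimes(j+1)}\big)\Big)^{C_{j+1}}[1],\qquad j\ge0,$$
where the cyclic group $C_{j+1}$ rotates the disc. Its bracket is the commutator of the necklace product, which connects an output of one disc to an input of the other in all possible ways. A **$d$-pre-Calabi-Yau structure** on the dg category $\mathcal A$ is a Maurer-Cartan element of $\mathfrak g_d(\mathcal A)_{\ge1}$.

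We follow the dimension convention of [KTV1]; our $d$ is $2-d$ in the notation of [Bou].

**Lemma 4.2.** *Let $d,d'\in\mathbb Z$. The identifications $\mathfrak g_d(\mathcal A)_j=\mathfrak g_{d'}(\mathcal A)_j[j(d-d')]$, for all $j$ such that $j(d-d')$ is even, are compatible with brackets and differentials. If $j(d-d')$ is odd, the two actions of the generator of $C_{j+1}$ differ by a sign.*

*Proof.* The integer $d$ enters only through the lines $\operatorname{Hom}(\ell,\ell^{\otimes k})$. If $\ell$ is even, they contribute no signs. If $\ell$ is odd, the $k$-th line has parity $k-1$ and the rotation acts on it by $(-1)^{k-1}$. Inserting the $l$-th line at the $i$-th place gives the sign $(-1)^{(i-1)(l-1)}$. All these signs are trivial when $k$ and $l$ are odd. ∎

**Lemma 4.3.** *If $\mathcal A$ is Morita equivalent to a dg algebra $A$, then $\mathfrak g_d(\mathcal A)$ and $\mathfrak g_d(A)$ are equivalent.*

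*Proof.* Restriction to a full subcategory is a morphism of necklace Lie algebras. If the subcategory split-generates, it is a quasi-isomorphism, by Morita invariance of Hochschild cohomology with coefficients. Adjoining to $\mathcal A$ a cofibrant perfect module that generates, we reduce to quasi-isomorphisms of dg algebras.

As in Lemma 3.2, it suffices to treat a surjective quasi-isomorphism $f$. The couples $(\varphi,\psi)$ with $f^{\otimes k}\circ\varphi=\psi\circ f^{\otimes m}$ on all components form a dg Lie algebra; this is the equation of a strict morphism in [Bou]. Its two projections are quasi-isomorphisms, by the argument of Lemma 3.2. ∎

### 4.2 A small model

Until the end of this section we take $d=n+2$. Let $A$ be a semi-free dg algebra with generators $v_i$, possibly infinite in number. The following model is a dg version of the calculus of [VdB], [IK] and [Yeu].

Introduce **dual letters** $\xi_i$ and $t$ of weight $1$, with $|\xi_i|=1-n-|v_i|$ and $|t|=-n$. Let $\Pi_k$ be the graded space of formal sums of words in $v_i,\xi_i,t$ with $k$ dual letters, such that each sequence of dual letters occurs in only finitely many words. Concatenation makes $\Pi=\bigoplus_k\Pi_k$ an algebra with $\Pi_0=A$.

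Define $\Pi^\natural_k$ in the same way using cyclic words, and $W_k$ using cyclic words with one marked dual letter. Then $\Pi_k^\natural=(W_k)_{C_k}$. We put $\mathfrak h_j=\Pi^\natural_{j+1}[1-n]$.

We use the necklace calculus of [Kon1], with one more generator $z$ of degree $1$. The letter $\xi_i$ is paired with $v_i$, and $t$ with $z$. A cyclic word $\varphi$ has a Hamiltonian derivation $\nu_\varphi$, which sends each letter to the cyclic derivative of $\varphi$ with respect to its partner, up to the Koszul sign. The bracket $\{\varphi,\psi\}=\nu_\varphi(\psi)$ satisfies $\nu_{\{\varphi,\psi\}}=[\nu_\varphi,\nu_\psi]$. Our finiteness condition makes each coefficient in these formulas a finite sum, so they hold for formal sums.

Let $H$ be the element, linear in the dual letters, such that
$$\nu_H(v_i)=dv_i+[z,v_i],\qquad \nu_H(z)=z^2.$$
This derivation of $A\langle z\rangle$ squares to zero, so $\{H,H\}=0$. Taking cyclic derivatives of $H$ shows that $\nu_H=\partial+[z,-]$ on $\Pi$. Here $\partial$ is the derivation of $\Pi$ that acts on the $v_i$ by $d$, on the $\xi_i$ by the transpose of $d$, and on $t$ by $\partial t=\sum_i\pm[v_i,\xi_i]$. It follows that $\partial^2=0$, and that $\{H,-\}=\partial$ on $\mathfrak h$. Thus $\Pi$ is a dg algebra and $\mathfrak h$ is a dg Lie algebra.

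Elements of $\mathfrak h$ do not contain $z$. Hence, for $\varphi\in\mathfrak h$, the derivation $\nu_\varphi$ preserves $\Pi$ and kills $t$, and $\kappa(\varphi):=\nu_\varphi(z)$ lies in $\Pi$.

**Lemma 4.4.**

1. *There is a quasi-isomorphism of dg Lie algebras $\mathfrak h\hookrightarrow\mathfrak g_{n+2}(A)$, induced by $C_k$-equivariant quasi-isomorphisms $W_k\hookrightarrow C_{(k)}(A)\otimes\ell^{\otimes k}$.*
2. *The map $\varphi\mapsto\nu_\varphi\pm\kappa(\varphi)$, with $\kappa(\varphi)$ viewed as a $0$-cochain, is a morphism of dg Lie algebras $\mathfrak h\to C^\bullet(\Pi)[1]$.*

*Proof.* (1) Consider a word $a_1\eta_1\cdots a_k\eta_k$, with $a_l\in A$ and dual letters $\eta_l$. Read it as a disc with outputs $a_l$ and sectors $\eta_l$. A sector $t$ has no input. A sector $\xi_i$ has one input, on which it acts as the double derivation $\partial/\partial v_i$: each decomposition $a'v_ia''$ of the input contributes $a'$ and $a''$ to the two adjacent outputs. This identifies $W_k$ with the cochains that have at most one input per sector and are derivations in each input. We embed $\mathfrak h$ by summing over all markings.

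The Hochschild differential of a derivation is zero, and that of an empty sector is the inner derivation $\sum_i\pm[v_i,\xi_i]$. So the embedding commutes with differentials, after replacing $t$ by $-t$ if necessary.

In a necklace product, a derivation of the first disc is applied to an output of the second. This output is the product of some $a_l$ with pieces of the neighbouring inputs. The terms in which the derivation hits one of these pieces differentiate one input at two different places. They cancel against the same terms of the opposite product. The remaining terms contract a letter $\xi_i$ with a letter $v_i$, and they give $\{-,-\}$.

Finally, let $\mathsf P=\operatorname{Cone}(\Omega^1A\to A\otimes A)$. This is a semi-free resolution of the diagonal bimodule and a quotient of the bar resolution. The inclusion of $W_k$ is obtained by replacing the bar resolution by $\mathsf P$ in each sector, so it is a quasi-isomorphism.

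(2) Evaluate the identities $\nu_{\partial\varphi}=[\nu_H,\nu_\varphi]$ and $\nu_{\{\varphi,\psi\}}=[\nu_\varphi,\nu_\psi]$ on $\Pi$ and on $z$. We get
$$\nu_{\partial\varphi}=[\partial,\nu_\varphi]-(-1)^{|\varphi|}[\kappa(\varphi),-]\ \text{ on }\Pi,\qquad \kappa(\partial\varphi)=\partial\kappa(\varphi),$$
$$\kappa(\{\varphi,\psi\})=\nu_\varphi\kappa(\psi)-(-1)^{|\varphi||\psi|}\nu_\psi\kappa(\varphi).$$
These are the formulas for the differential and the bracket on the subalgebra of $C^\bullet(\Pi)[1]$ formed by derivations and $0$-cochains. ∎

Let $\operatorname{tr}:CC(\Pi)_k\to\Pi^\natural_k$ be the map that keeps the component of length $0$ in the coefficient of $u^0$ and closes up words. It is a surjective chain map. It is $\mathfrak h$-linear, because derivations preserve the length of chains and $0$-cochains increase it.

For a smooth $A$ and a bimodule $N$, we call a cycle of degree $-n$ in $C_\bullet(A,N)$ **nondegenerate** if the morphism $A^![n]\to N$ given by (2.1) is an isomorphism.

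**Lemma 4.5.** *Assume that $A$ is smooth, and let $k\ge1$.*

1. *We have $\Pi_1\simeq A^![n]$, and the multiplication $\Pi_{k-1}\otimes^L_A\Pi_1\to\Pi_k$ is a quasi-isomorphism.*
2. *Closing up words and marking the last dual letter gives a quasi-isomorphism $C_\bullet(A,\Pi_k)\to W_k$.*
3. *The map $\operatorname{tr}$ is a quasi-isomorphism.*
4. *There is a nondegenerate cycle $c_\Pi\in C_\bullet(A,\Pi_1)$ with $\operatorname{tr}(c_\Pi)=t$.*

*Proof.* Singling out the last dual letter gives
$$\Pi_k=\operatorname{Hom}_{A^e}(\mathsf P,\Pi_{k-1}\otimes A)[n],\qquad W_k=\operatorname{Hom}_{A^e}(\mathsf P,\Pi_{k-1})[n].$$
Since $\mathsf P$ is perfect, $N\otimes^L_{A^e}A^!\to\operatorname{Hom}_{A^e}(\mathsf P,N)$ is a quasi-isomorphism for every $N$. This gives (1) and (2).

For (3), choose a semi-free resolution $\Theta\to\Pi_1$. By (1), the map from the tensor algebra $T=T_A(\Theta)$ to $\Pi$ is a quasi-isomorphism. The dg algebra $T$ is semi-free, so $CC(T)_k\to(T/[T,T])_k$ is a quasi-isomorphism [FT]. The target is the space of $C_k$-coinvariants of $T_k/[A,T_k]$. The map $T_k/[A,T_k]\to W_k$ is $C_k$-equivariant, and it is a quasi-isomorphism by (2). This proves (3).

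For $k=1$, the map in (2) is a surjective quasi-isomorphism, and the cycle $t$ represents the unit of $HH^0(A)$. It lifts to a cycle $c_\Pi$, which corresponds under (2.1) to the identity of $A^![n]$. ∎

### 4.3 The relation with the Calabi-Yau completion

**Proposition 4.6.** *Let $B$ be a weight-graded dg algebra with $B_0$ smooth, and let $c\in C_\bullet(B_0,B_1)$ be a cycle of degree $-n$. Assume the following for all $k\geq1$.*

- **(C1)** *The multiplication $B_{k-1}\otimes^L_{B_0}B_1\to B_k$ is a quasi-isomorphism.*
- **(C2)** *The cycle $c$ is nondegenerate.*
- **(C3)** *The map $\operatorname{inc}_k$ is a quasi-isomorphism.*

*Then $\mathfrak g_{n+2}(B_0)$ is equivalent to $\mathfrak s(B,c)$. Moreover, $C_k$ acts trivially on the cohomology of $C_{(k)}(B_0)\otimes\ell^{\otimes k}$, where $\ell=\Bbbk[n]$.*

Conditions (C1) and (C2) say that $B$ is the $(n+1)$-Calabi-Yau completion of $B_0$.

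*Proof.* **Step 1: reduction to $\Pi$.** Choose a semi-free resolution $A\to B_0$ and a semi-free bimodule $\Theta\simeq A^![n]$. The cycles $c$ and $c_\Pi$ give quasi-isomorphisms $B_1\leftarrow\Theta\to\Pi_1$, under which they correspond to the same class. By (C1) and Lemma 4.5(1), these extend to quasi-isomorphisms $B\leftarrow T_A(\Theta)\to\Pi$. By Lemmas 3.2 and 4.3 we may therefore assume that $B=\Pi$ and $c=c_\Pi$.

By (C3) and Lemma 4.5(2)–(3), the projection $W_k\to(W_k)_{C_k}$ is a quasi-isomorphism. So $C_k$ acts trivially on $H(W_k)$, which is the second assertion.

**Step 2: a morphism to the stabilizer.** Let $N\subset CC(\Pi)_{\geq1}$ be the kernel of $\operatorname{tr}$. It is an acyclic $\mathfrak h$-module. For $\varphi\in\mathfrak h$ we have $\operatorname{tr}(\varphi\cdot c)=\nu_\varphi(t)=0$. Hence
$$\mathfrak h'=\mathfrak h\oplus N[-n-1]$$
is a dg Lie subalgebra of $\mathfrak s(\mathfrak h,CC(\Pi)_{\geq1},c)$, and the projection $\mathfrak h'\to\mathfrak h$ is a quasi-isomorphism. Lemma 4.4(2) gives a morphism of dg Lie algebras $\Psi:\mathfrak h'\to\mathfrak s(\Pi,c)$. It remains to show that $\Psi$ is a quasi-isomorphism.

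Restricting cochains to $A$ defines a surjective chain map
$$\operatorname{res}:\mathfrak s(\Pi,c)_j\longrightarrow C^\bullet(A,\Pi_j)[1].$$
The composite $\operatorname{res}\circ\Psi$ factors through $\mathfrak h_j$. It sends $\varphi$ to the collection of its cyclic derivatives with respect to all dual letters. It is therefore the norm map $\Pi^\natural_{j+1}\to W_{j+1}$, followed by the quasi-isomorphism $W_{j+1}\subset C^\bullet(A,\Pi_j)[n]$, up to shift. By Step 1, it is a quasi-isomorphism. So it suffices to prove that $\operatorname{res}$ is one.

**Step 3: the kernel of $\operatorname{res}$.** Let $\mathsf F^w\subset C^\bullet(\Pi)_j$ consist of the cochains that vanish on inputs of total weight less than $w$. The kernel of $\operatorname{res}$ is the homotopy fibre of the orbit map
$$\mathsf F^1[1]\longrightarrow CC(\Pi)_{j+1}[-n].\tag{4.1}$$
We have $\mathsf F^w/\mathsf F^{w+1}=\operatorname{Hom}_{A^e}(\operatorname{Bar}_w,\Pi_{j+w})$, where $\operatorname{Bar}$ is the two-sided bar construction computing $A\otimes^L_\Pi A$.

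Since $\Pi\simeq T_A(\Theta)$, we have $A\otimes_\Pi^LA\simeq A\oplus\Theta[1]$. So $\operatorname{Bar}_w$ is an acyclic semi-free bimodule for $w\ge2$. The filtration is complete, hence $\mathsf F^2$ is acyclic and
$$\mathsf F^1[1]\simeq R\!\operatorname{Hom}_{A^e}(\Pi_1,\Pi_{j+1}).$$

Let $\varphi\in\mathsf F^1$. The only nonzero terms of $\varphi\cdot c$ are those in which $\varphi$ absorbs the entry of $c$ in position $0$. Their sum is $\pm\operatorname{inc}_{j+1}(\varphi_*c)$, where $\varphi_*$ is the map on Hochschild chains induced by $\varphi$, viewed as an $A_\infty$-morphism of bimodules $\Pi_1\to\Pi_{j+1}$. By (C2) and (2.1), the map $\varphi\mapsto\varphi_*c$ is a quasi-isomorphism onto $C_\bullet(A,\Pi_{j+1})[-n]$. By (C3), (4.1) is a quasi-isomorphism. ∎

## 5 The relation between the necklace Lie algebra and polyvector fields

This section proves Theorem 1. From now on $X$ is a smooth variety of dimension $n$, and $Y$ is the total space of $K$. We view $\mathcal O_Y=\bigoplus_{j\geq0}K^{-j}$, the polyvector fields $T_{\rm poly}(Y)$ and the forms $\Omega_Y$ as weight-graded sheaves on $X$. The last two are graded as in Subsection 3.2.

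### 5.1 Divergence-free polyvector fields

The variety $Y$ carries the Liouville form $\lambda=x\,dy^1\wedge\dots\wedge dy^n$, and $d\lambda$ is a volume form. Write $\vartheta$ for $\partial/\partial x$ regarded as an odd variable. The divergence operator of $d\lambda$ is $\Delta_Y=\Delta+\partial_x\partial_\vartheta$.

**Lemma 5.1.** *Let $j\geq0$ and $k\geq1$.*

1. *Projection to $X$ identifies the divergence-free polyvector fields of weight $j$ on $Y$ with $(\mathcal T_{n+2})_j$. Under this identification the Schouten bracket becomes (1.1).*
2. *The map $\Omega_X\otimes K^{-k}\to(\Omega_Y/d\Omega_Y)_k$ is an isomorphism.*
3. *The map $\gamma\mapsto L_\gamma\lambda$ gives a sequence*
$$0\to(\mathcal T_{n+2})_j\to T_{\rm poly}(Y)_j\to(\Omega_Y/d\Omega_Y)_{j+1}[-n]\to0$$
*which is exact on sections over each affine open set.*

*Proof.* (1) A polyvector field of weight $j$ has the form $x^jP+x^{j+1}\vartheta P'$. It is divergence-free if and only if $P'=-\Delta P/(j+1)$. Write $\widetilde P$ for this lift of $Px^j$. We use the convention
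$$[a,b]=(-1)^{|a|+1}\big(\Delta_Y(ab)-\Delta_Y(a)b-(-1)^{|a|}a\Delta_Y(b)\big).$$
For lifts of $Px^i$ and $Qx^j$ this gives $[\widetilde P,\widetilde Q]=(-1)^{p+1}\Delta_Y(\widetilde P\widetilde Q)$. The part of this expression without $\vartheta$ is
$$(-1)^{p+1}\Big(\Delta(PQ)-\tfrac{i+j+1}{i+1}\,\Delta P\cdot Q-(-1)^p\,\tfrac{i+j+1}{j+1}\,P\cdot\Delta Q\Big)x^{i+j},$$
which is (1.1).

(2) This follows from the formula $d(x^k\alpha)=kx^{k-1}dx\wedge\alpha+x^kd\alpha$, for forms $\alpha$ on $X$.

(3) Modulo exact forms, $L_\gamma\lambda=\pm\iota_\gamma d\lambda$. The map $\gamma\mapsto\iota_\gamma d\lambda$ is an isomorphism from polyvector fields to forms, and it takes divergence-free fields to closed forms. In positive weight, closed forms are exact, by contraction with the Euler field. ∎

### 5.2 Formal coordinates

Fix a vector bundle $E$, of rank $r$, which generates $\operatorname{Perf}(X)$. To obtain one, represent a compact generator [BV] by a bounded complex of vector bundles and add up its terms. Fix also a finite cover of $X$ by nonempty affine open sets $U_\alpha$, each equipped with étale coordinates and a trivialization of $E$.

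A **cell** is a pair $\sigma=(J\subseteq I)$ of nonempty sets of indices. We put $U_\sigma=\bigcap_{\alpha\in I}U_\alpha$, and we let $\Sigma_\sigma$ be the algebraic simplex with barycentric coordinates $\tau_\alpha$, $\alpha\in J$. A **system** is a family of complexes $F(\sigma)$ with compatible restriction maps, defined when $J$ shrinks or $I$ grows. Its limit, which is a finite limit, is denoted by $\operatorname{Tot}F$. For a sheaf $\mathcal F$ we use the Thom-Whitney model
$$R\Gamma(X,\mathcal F)=\operatorname{Tot}\big(\Omega^\bullet(\Sigma_\sigma)\otimes\mathcal F(U_\sigma)\big).$$

In all the systems below, compatible sections on the boundary of $\Sigma_\sigma$ extend to $\Sigma_\sigma$, because polynomial forms do. So $\operatorname{Tot}$ is an iterated fibre product along surjections. Consequently, *a map of these systems which is a quasi-isomorphism on every cell induces a quasi-isomorphism on $\operatorname{Tot}$.*

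Let $S_\sigma=\Omega^\bullet(U_\sigma\times\Sigma_\sigma)$, with differential $d_S$. For a vector bundle $F$ with bundles of jets $\mathcal J^NF$, put
$$\widehat F(\sigma)=\varprojlim_N\ S_\sigma\otimes_{\mathcal O(U_\sigma)}\mathcal J^NF(U_\sigma).$$
Its differential $\nabla$ is the sum of the Grothendieck connection and the de Rham differential of $\Sigma_\sigma$. By the formal Poincaré lemma, taking jets gives a quasi-isomorphism
$$\Omega^\bullet(\Sigma_\sigma)\otimes F(U_\sigma)\longrightarrow\widehat F(\sigma).\tag{5.1}$$

We apply this construction, weight by weight, to $\mathcal{E}nd(E)\otimes\mathcal O_Y$, to $T_{\rm poly}(Y)$, to $\Omega_Y$, and to the sheaf $D_{\rm poly}(Y)$ of normalized polydifferential cochains. The last sheaf is an increasing union of vector bundles, and we take the corresponding union. We obtain systems $B(\sigma)$, $\mathbf T(\sigma)$, $\mathbf\Omega(\sigma)$ and $\mathbf D(\sigma)$. Put $B=\operatorname{Tot}B(\sigma)$. By (5.1), $B$ is the derived endomorphism algebra of the pullback $E_Y$ of $E$ to $Y$, and $B_0$ is that of $E$.

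On $U_\alpha$, the coordinates give an $\mathcal O_X$-linear lift of $\Omega^1_X$ to the augmentation ideal of $\mathcal J^\infty\mathcal O_X$. The trivialization gives an $\mathcal O_X$-linear lift of $E$ to $\mathcal J^\infty E$. On a cell we take the barycentric combinations of these lifts, with coefficients $\tau_\alpha$. They are again lifts, and they are compatible with restrictions.

Apply them to frames of $\Omega^1_X$ and $E$ on $U_\sigma$. We get formal coordinates $y^1,\dots,y^n$, the associated fibre coordinate $x$, and a basis of $\mathcal J^\infty E$. With $R=S_\sigma[[y]][x]$, this gives identifications
$$B(\sigma)=\operatorname{Mat}_r(R),\qquad\mathbf T(\sigma)=T(R),\qquad\mathbf D(\sigma)=D(R),\qquad\mathbf\Omega(\sigma)=\Omega(R).$$
On $R$ we have $\nabla=d_S+\omega$, where $\omega$ is a vector field of weight $0$ with coefficients of degree one in $S_\sigma$. On $\operatorname{Mat}_r(R)$ we have $\nabla=d_S+\omega+[\theta,-]$, with $\theta\in\operatorname{Mat}_r(S^1_\sigma[[y]])$. Flatness means that
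$$d_S\omega+\tfrac12[\omega,\omega]=0,\qquad(d_S+\omega)\theta+\theta^2=0.\tag{5.2}$$
A change of frames acts linearly on $(y,x)$ and by conjugation on matrices. In addition, it adds to $\omega$ a linear vector field, and to $\theta$ a matrix with entries in $S_\sigma^1$.

**Lemma 5.2.** *There are morphisms of pairs*
$$\big(C^\bullet(B)[1],CC(B)\big)\longleftarrow\big(\operatorname{Tot}\mathbf T,CC(B)\big)\longrightarrow\big(\operatorname{Tot}\mathbf T,\operatorname{Tot}(\mathbf\Omega/d\mathbf\Omega)\big),$$
*where the Lie algebras are taken in weights $\geq0$ and the modules in weights $\geq1$.*

*Proof.* We work on a cell, with chosen frames. Twist the morphisms of Theorem 3.3 by the Maurer-Cartan element $\omega$. The sums are finite because $S_\sigma$ vanishes in large degrees. By (F3), $\mathcal U$ sends $\omega$ to itself. We obtain an $L_\infty$-morphism and a morphism of modules over it,
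$$\mathcal U^\omega:\mathbf T(\sigma)\to\mathbf D(\sigma),\qquad\mathcal S^\omega:C^S_\bullet(R)\to\mathbf\Omega(\sigma),$$
where all differentials now include $\nabla$. They are independent of the frames by (F2) and (F3).

Extend $\varphi\in D(R)$ to matrices, and define the trace of a chain, by
$$\varphi(M_1f_1,\dots,M_mf_m)=M_1\cdots M_m\,\varphi(f_1,\dots,f_m),$$
$$\operatorname{Tr}(M_0f_0\otimes\dots\otimes M_mf_m)=\operatorname{trace}(M_0\cdots M_m)\,f_0\otimes\dots\otimes f_m\in C^S_\bullet(R),$$
for $M_i\in\operatorname{Mat}_r(\Bbbk)$ and $f_i\in R$. The first map is a morphism of Lie algebras. The second commutes with $b$, with $\mathsf B$ and with the action of cochains.

Regard $\theta$ as a $0$-cochain; it has degree $0$ in $C^\bullet[1]$. By (5.2), the gauge transformation it generates carries the dg algebra structure of $\operatorname{Mat}_r(R)$ with differential $d_S+\omega$ to the one with differential $\nabla$. Composing the two maps above with this gauge transformation gives
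$$\varphi^\theta(b_1,\dots,b_m)=\sum\pm\,\varphi(\theta,\dots,\theta,b_1,\theta,\dots,\theta,b_m,\theta,\dots,\theta),$$
$$\operatorname{Tr}^\theta(b_0\otimes\dots\otimes b_m)=\sum\pm\operatorname{Tr}(b_0\otimes\theta\otimes\dots\otimes\theta\otimes b_1\otimes\dots\otimes b_m\otimes\theta\otimes\dots\otimes\theta).$$
The sums run over all insertions of $\theta$, and they are finite for the same reason as before.

Thus $\varphi\mapsto\varphi^\theta$ is a morphism of dg Lie algebras $\mathbf D(\sigma)\to C^\bullet(B(\sigma))[1]$. Likewise, $\operatorname{Tr}^\theta:C_\bullet(B(\sigma))\to C^S_\bullet(R)$ is a $\mathbf D(\sigma)$-linear chain map commuting with $\mathsf B$. Both are independent of the frames, because normalized cochains and chains do not see a matrix with entries in $S_\sigma$ inserted in place of $\theta$.

All these maps therefore commute with restrictions and pass to $\operatorname{Tot}$. The left arrow of the lemma is given by $\mathcal U^\omega$ followed by $\varphi\mapsto\varphi^\theta$. By (F4), $\mathcal S^\omega\circ\operatorname{Tr}^\theta$ extends $u$-linearly to a morphism from $CC(B)$ to
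$$\big(\operatorname{Tot}\mathbf\Omega\otimes\Bbbk[u^{\pm1}]/u\Bbbk[u],\ \nabla+ud\big).$$
Taking the coefficient of $u^0$ modulo $d\mathbf\Omega$ gives the right arrow. ∎

### 5.3 The case $d=n+2$

**Proposition 5.3.** *The morphisms of Lemma 5.2 are quasi-isomorphisms. Moreover, $B_0$ is smooth, and $B$ satisfies (C1)–(C3) for a cycle $c$ whose class is sent to $\lambda$.*

*Proof.* **Step 1: localization.** The bundle $E_Y$ is a compact generator of $D_{\rm qc}(Y)$, and restriction to the open set lying over $U_\sigma$ is a localization. Hence $B(\sigma)\otimes^L_BB(\sigma)\simeq B(\sigma)$. It follows that
$$C^\bullet(B(\sigma))\to C^\bullet(B,B(\sigma))\qquad\text{and}\qquad C_\bullet(B,B(\sigma))\to C_\bullet(B(\sigma))$$
are quasi-isomorphisms. The same holds for $B_0\to B_0(\sigma)$, with coefficients in $B_k(\sigma)$.

Since $\operatorname{Tot}$ is a finite limit, we have
$$C^\bullet(B)=\operatorname{Tot}C^\bullet(B,B(\sigma)),\qquad C_\bullet(B)=\operatorname{Tot}C_\bullet(B,B(\sigma)),$$
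and similarly for $C_\bullet(B_0,B_k)$. So the quasi-isomorphisms we need can be checked on one cell at a time.

By (5.1), restriction to a vertex of $\Sigma_\sigma$ is a quasi-isomorphism on all our systems. We may thus assume that $J=\{\alpha\}$ and use the frames of $U_\alpha$. Then $\theta=0$, and $B(\sigma)$ contains the quasi-isomorphic subalgebra $\operatorname{Mat}_r(\mathcal O_Y(U))$, where $U=U_\sigma$.

**Step 2: cochains.** Filter by the degree in $S_\sigma$. This filtration is finite, and on the associated graded $\mathcal U_1^\omega$ is the HKR map. So $\mathcal U_1^\omega$ is a quasi-isomorphism.

Now precompose $\mathbf D(\sigma)\to C^\bullet(B(\sigma))[1]$ with the quasi-isomorphism (5.1) from $D_{\rm poly}(Y)(U)$, and restrict the inputs to $\operatorname{Mat}_r(\mathcal O_Y(U))$. The result is the composite
$$D_{\rm poly}(Y)(U)\to C^\bullet(\mathcal O_Y(U))[1]\to C^\bullet\big(\operatorname{Mat}_r(\mathcal O_Y(U))\big)[1]\to C^\bullet\big(\operatorname{Mat}_r(\mathcal O_Y(U)),B(\sigma)\big)[1].$$
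It is a quasi-isomorphism in each weight, by the HKR theorem and Morita invariance. This treats the left arrow.

**Step 3: chains.** The complex $\mathbf\Omega(\sigma)$ is a direct sum of resolutions of the spaces $\Omega^p_Y(U)$, each graded by the degree in $S_\sigma$. So the class of a cocycle is determined by its component of degree $0$ in $S_\sigma$. On $C_\bullet(\operatorname{Mat}_r(\mathcal O_Y(U)))$, this component of $\mathcal S^\omega_0\circ\operatorname{Tr}^\theta$ is the trace followed by the HKR map. Hence $C_\bullet(B)\to\operatorname{Tot}\mathbf\Omega$ is a quasi-isomorphism.

Filtering by powers of $u$, the same is true of its $u$-linear extension. The projection to $\mathbf\Omega/d\mathbf\Omega$ is a quasi-isomorphism in positive weights, where $d$ is exact. This treats the right arrow.

**Step 4: condition (C3).** Consider the composite
$$C_\bullet(B_0,B_k)\xrightarrow{\ \operatorname{inc}_k\ }CC(B)_k\longrightarrow\operatorname{Tot}(\mathbf\Omega/d\mathbf\Omega)_k.\tag{5.3}$$
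As in Step 3, on a vertex it induces the HKR isomorphism
$$HH_\bullet\big(\mathcal O_X(U),K^{-k}(U)\big)\cong(\Omega_X\otimes K^{-k})(U),$$
followed by the isomorphism of Lemma 5.1(2). So (5.3) is a quasi-isomorphism. By Step 3, so is $\operatorname{inc}_k$.

**Step 5: conditions (C1) and (C2).** The bimodule $B_k=R\!\operatorname{Hom}(E,E\otimes K^{-k})$ represents the autoequivalence $-\otimes K^{-k}$, which gives (C1).

Under the equivalence $D(B_0^e)\simeq D_{\rm qc}(X\times X)$ of [Toë], $B_k$ corresponds to $K^{-k}$ placed on the diagonal. In particular $B_0$ is smooth. The bimodule $B_0^!$ corresponds to the dual of the structure sheaf of the diagonal, which is $K^{-1}[-n]$ placed on the diagonal. Therefore
$$HH_n(B_0,B_1)=\operatorname{Hom}(B_0^![n],B_1)$$
is a free $\mathcal O(X)$-module of rank one, and its generators are the nondegenerate classes.

The map (5.3) identifies this module with $H^0(X,\Omega^n_X\otimes K^{-1})=\mathcal O(X)\lambda$. This identification is $\mathcal O(X)$-linear, since on each $U_\alpha$ it is the HKR map. So the class corresponding to $\lambda$ is nondegenerate. ∎

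**Corollary 5.4.** *The dg Lie algebras $\mathfrak g_{n+2}(B_0)$ and $R\Gamma(X,\mathcal T_{n+2})$ are equivalent.*

*Proof.* By Propositions 4.6 and 5.3 and by (5.1), we have equivalences
$$\mathfrak g_{n+2}(B_0)\simeq\mathfrak s(B,c)\simeq\mathfrak s\big(R\Gamma(X,T_{\rm poly}(Y))_{\geq0},\ R\Gamma(X,\Omega_Y/d\Omega_Y)_{\geq1},\ \lambda\big).$$
By Lemma 5.1(3), the orbit map of the last stabilizer is surjective, with kernel $R\Gamma(X,\mathcal T_{n+2})$. The inclusion of this kernel is therefore a quasi-isomorphism of dg Lie algebras. ∎

**Remark 5.5.** In weight zero, $\operatorname{res}\circ\Psi$ induces the identity of $HH^\bullet(B_0)$. Steps 1 and 2 of Proposition 5.3 then show that the equivalence induces the HKR map on each $U_\alpha$. If $X$ is affine, it thus induces the HKR isomorphism on cohomology in weight zero.

### 5.4 General case

*Proof of Theorem 1.* By Lemma 4.3 we may assume that $\mathcal A=B_0$. Let $\mathfrak g'\subseteq\mathfrak g_d(B_0)$ be the subalgebra formed by the weights $j$ for which $j(d-n)$ is even. By Lemma 4.2, $\mathfrak g'$ is obtained from $\mathfrak g_{n+2}(B_0)$ by keeping these weights and shifting the weight $j$ by the even integer $j(d-n-2)$. This operation preserves equivalences and turns $\mathcal T_{n+2}$ into $\mathcal T_d$. By Corollary 5.4, $\mathfrak g'$ is equivalent to $R\Gamma(X,\mathcal T_d)$.

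Suppose now that $j(d-n)$ is odd. By Proposition 4.6, the generator of $C_{j+1}$ acts trivially on the cohomology of $C_{(j+1)}(B_0)$ with the signs belonging to dimension $n+2$. By Lemma 4.2, it acts by $-1$ with the signs belonging to dimension $d$. So $\mathfrak g_d(B_0)_j$ is acyclic, and $\mathfrak g'\subseteq\mathfrak g_d(B_0)$ is a quasi-isomorphism.

If $X$ is affine, then $\Gamma(X,\mathcal T_d)\to R\Gamma(X,\mathcal T_d)$ is a quasi-isomorphism from a Lie algebra with zero differential. ∎

## 6 Pre-Calabi-Yau structures on smooth varieties

In this section we draw the consequences of Theorem 1.

### 6.1 Classification and quantization

*Proof of Theorem 2.* By Theorem 1, the space in question is the Maurer-Cartan space of $L=R\Gamma(X,\mathcal T_d)_{\geq1}$. The component $L_j$ lies in degrees $\geq j(n+2-d)-1$.

If $d<n$, then $L$ lies in degrees $\geq2$, and its Maurer-Cartan space is a point.

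If $d=n$, then $L_1$ lies in degrees $\geq1$ and the other components lie in degrees $\geq3$. The Maurer-Cartan space is then the discrete set of cocycles of degree $1$ in $L_1$, which is $H^0(X,K^{-1})$.

If $d=n+1$, only even weights occur, and the same argument applies with $L_2$ in place of $L_1$.

If $X$ is affine, we may replace $L$ by $\Gamma(X,\mathcal T_d)_{\geq1}$. A $p$-vector field of weight $j$ has degree $1$ exactly when $p=2+j(d-n-2)$. ∎

For affine $X$ and $d=n+2$, Lemma 5.1 gives a geometric reading of this result. Pre-Calabi-Yau structures correspond to Poisson structures of positive weight on the formal neighbourhood of $X$ in $Y$ that are divergence-free for $d\lambda$.

We now allow the algebra to deform as well. Let $m\in\{1,2\}$, let $s=fx^m$ be a nonzero section of $K^{-m}$, and let $\pi$ be a Poisson structure on $X$. Formula (1.1) gives
$$[\pi,s]=m\,f^{1+1/m}\,\Delta\big(f^{-1/m}\pi\big)\,x^m.$$
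So $[\pi,s]=0$ means that $\pi$ is divergence-free for the volume form $s^{-1/m}$ away from the zeros of $s$. For $m=2$ this volume form lives on a double cover.

**Corollary 6.1.** *Assume that $X$ is affine and that $[\pi,s]=0$. Then there is an associative deformation of $\mathcal O(X)$ over $\Bbbk[[\hbar]]$ quantizing $\pi$, together with an $(n+m-1)$-pre-Calabi-Yau structure on it which reduces modulo $\hbar$ to the structure given by $s$.*

*Proof.* The element $\hbar\pi+s$ is a Maurer-Cartan element of $\Gamma(X,\mathcal T_{n+m-1})[[\hbar]]$. Apply the morphism of Theorem 1; the series converges in the topology defined by the weight and by $\hbar$. Since $\mathcal O(X)$ is concentrated in degree $0$, the weight zero part of the image is a deformation of the product. Its first order term represents $\pi$ by Remark 5.5. The positive weight part is the required structure. ∎

For a general $X$, the same Maurer-Cartan element gives a formal deformation of the pre-Calabi-Yau category $\mathcal A$. As always with Hochschild cochains, such a deformation may be curved.

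### 6.2 Deformations of log Calabi-Yau pairs

Let $s$ be any nonzero section of $K^{-1}$, with divisor $Z$, and put $X^\circ=X\setminus Z$. For $p\le n$, let $\mathcal P^p$ be the subcomplex of the de Rham complex $\Omega^\bullet_X(*Z)$ with terms $\Omega^b_X((b-p+1)Z)$ in degrees $b\geq p$ and zero in lower degrees. This is the filtration by the order of the pole.

**Proposition 6.2.** *We have*
$$H^i\big(\mathfrak g_n(\mathcal A)^s\big)\cong\bigoplus_{p\le n}\mathbb H^{\,i+1+2p-n}(X,\mathcal P^p).$$
*If all the maps $\mathbb H^\bullet(X,\mathcal P^p)\to H^\bullet_{\rm dR}(X^\circ)$ are injective, then $\mathfrak g_n(\mathcal A)^s$ is $L_\infty$-quasi-isomorphic to an abelian Lie algebra.*

*Proof.* By Theorem 1, we may replace $\mathfrak g_n(\mathcal A)^s$ by $L=R\Gamma(X,\mathcal T_n)$ with differential $\delta+[s,-]$, where $\delta$ is the Thom-Whitney differential. Each degree of $L$ involves finitely many weights, so the product over the weights is a direct sum.

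Let $\mathcal B$ be the sheaf of polyvector fields of nonnegative weight on $Y$, where a $q$-vector field of weight $j$ has degree $q+2j$. It is a sheaf of Batalin-Vilkovisky algebras, and $\mathcal T_n=(\ker\Delta_Y)[1]$. Thus $L$ is a dg Lie subalgebra of
$$L'=R\Gamma(X,\mathcal B)[u^{\pm1}][1],\qquad\text{with differential }\ \mathsf D=\delta+[s,-]-u\Delta_Y.$$
We use the argument of [BK] and [KKP]. For even elements $a$ with nilpotent coefficients, we have
$$\mathsf D\big(e^{a/u}\big)=u^{-1}\big(\mathsf Da+\tfrac12[a,a]\big)e^{a/u}.$$
So the Taylor coefficients of $a\mapsto u(e^{a/u}-1)$ define an $L_\infty$-isomorphism from $L'$ to the complex $(L',\mathsf D)$ with zero bracket. Its linear part is the identity.

Over $X^\circ$, take $x=s$ as the fibre coordinate, and let $\Delta^\circ$ be the divergence operator of the volume form $s^{-1}$. Then $\Delta_Y=\Delta^\circ+\partial_x\partial_\vartheta$ and $[s,-]=-\partial_\vartheta$. For polyvector fields $P$ on $X^\circ$ and $j\geq0$, define a $\Bbbk[u^{\pm1}]$-linear map by
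$$\Phi(x^jP)=j!\,(-u)^jP,\qquad\Phi(x^{j+1}\vartheta P)=0.$$
It satisfies $\Phi\circ\mathsf D=(\delta-u\Delta^\circ)\circ\Phi$. On $x^jP$ this is immediate. On $x^{j+1}\vartheta P$ it follows from
$$\Phi\big(x^{j+1}P+u(j+1)x^jP\big)=0.$$

Contraction with $s^{-1}$ identifies the target of $\Phi$, up to signs, with a direct sum of shifted copies of the de Rham complex of $X^\circ$. The copy with index $p\in\mathbb Z$ is $\bigoplus_bu^{b-p}\Omega^b$.

Now restrict $\Phi$ to $\mathcal T_n$. A section $Ps^j$ of $\Lambda^{n-b}T_X\otimes K^{-j}$ is regular on $X$ if and only if $P$ has a pole of order at most $j$ along $Z$. This holds if and only if $\iota_Ps^{-1}$ lies in $\Omega^b_X((j+1)Z)$. Hence $\Phi$ maps $\mathcal T_n$ isomorphically onto
$$\bigoplus_{j\geq0}\ \bigoplus_b\ u^j\,\Omega^b_X((j+1)Z).$$
Putting $p=b-j$, this is the direct sum of the complexes $\mathcal P^p$ for $p\leq n$, each lying in the copy with index $p$. The section $Ps^j$ has degree $n-b-1+2j=b+n-1-2p$ in $L$. This gives the first assertion.

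Under the injectivity hypothesis, $\Phi$ is injective on $H(L)$, and hence so is the inclusion $L\to L'$. Choose a chain map $L'\to H(L)$ which is left inverse to this inclusion on cohomology. Composing it with the $L_\infty$-morphism $L\to(L',\mathsf D)$ constructed above gives an $L_\infty$-quasi-isomorphism from $L$ to the abelian Lie algebra $H(L)$. ∎

*Proof of Theorem 3.* Since $Z$ is smooth, the inclusion $\Omega^{\geq p}_X(\log Z)\subseteq\mathcal P^p$ is a quasi-isomorphism [Del, 3.1.11]. Since $X$ is projective, the logarithmic Hodge to de Rham spectral sequence degenerates [Del, 3.2.13]. Both statements descend from $\mathbb C$ to any field of characteristic zero. So $\mathbb H^\bullet(X,\mathcal P^p)$ injects into $H^\bullet_{\rm dR}(X^\circ)$ with image $F^p$, and Proposition 6.2 applies. ∎

**Example 6.3.** In the setting of Theorem 3, the space of first order deformations is
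$$H^1\big(\mathfrak g_n(\mathcal A)^s\big)\cong H^0\big(X,\Lambda^2(T_X(-\log Z))\big)\ \oplus\ F^{n-1}H^n_{\rm dR}(X\setminus Z)\ \oplus\ H^2(X,\mathcal O_X).$$
The three summands are the logarithmic Poisson structures, the deformations of the pair $(X,s)$, and the gerbes. Every element of the direct sum extends to a formal deformation. For $X=\mathbb P^2$ and a smooth cubic $Z$, the dimensions are $1$, $2$ and $0$. The total agrees with the two moduli of noncommutative projective planes together with the scale of $s$.
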